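\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Hom}{\textup{Hom}}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\stmod}{\textup{stmod}}
\newcommand{\Tate}{\widehat{H}}

\begin{document}

\title[The generating hypothesis via a square-zero map]
{The generating hypothesis for a $p$-group\\ via a square-zero map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benson, Chebolu, Christensen and Min\'a\v{c} proved that $C_2$ and $C_3$ are
the only non-trivial finite $p$-groups whose stable module categories satisfy
Freyd's generating hypothesis. We give a short, self-contained proof, in which
one formula supplies a counterexample for all the other $p$-groups. It defines
an endomorphism of a principal left ideal of the group algebra. This map
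vanishes in Tate cohomology because its square is zero and the Tate cohomology
groups of the ideal have dimension at most one.
\end{abstract}

\maketitle

\section{Introduction}

Freyd~\cite{Freyd} conjectured that stable homotopy groups detect every
essential map of finite spectra, and called this the generating hypothesis
(GH). The same question can be asked in modular representation theory, with
finite-dimensional modules in place of finite spectra and Tate cohomology in
place of homotopy groups. For $p$-groups it was answered by Benson, Chebolu,
Christensen and Min\'a\v{c}~\cite{BCCM}. This note gives a simpler proof of
their result.

Let $G$ be a finite $p$-group and $k$ a field of characteristic $p$. A map of
$kG$-modules is \emph{stably trivial} if it factors through a projective, and
$\uHom(M,M')$ denotes the quotient of $\Hom_{kG}(M,M')$ by such maps. With these
morphism spaces, the finite-dimensional modules form the stable module category
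$\stmod(kG)$. A \emph{ghost} is a map which induces zero on $\Tate^i(G,-)$ for
every integer $i$. The GH for $kG$ asserts that every ghost between
finite-dimensional modules is stably trivial.

\begin{thm}[\cite{BCCM}]\label{thm:main}
For a non-trivial finite $p$-group $G$ and any field $k$ of characteristic $p$,
the GH holds for $kG$ if and only if $G \cong C_2$ or $G \cong C_3$.
\end{thm}

The substance of the theorem is the existence of a stably non-trivial ghost when
$|G| \ge 4$. The proof in~\cite{BCCM} shows that induction preserves such
ghosts, and reduces by a group-theoretic argument to cyclic groups and
$C_p \times C_p$. It then makes a separate construction for each of these two
families, using a lemma which produces ghosts from central elements. Carlson,
Chebolu and Min\'a\v{c}~\cite{CarCheMin} gave a second proof which, together
with~\cite{periodic}, also settles the appropriate form of the GH for all finite
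groups. It rests on the Auslander--Reiten existence theorem for almost split
sequences, and requires an indecomposable non-projective module that is not a
Heller shift of $k$. For $p$-groups such a module can be found by a dimension
count; see Chebolu, Christensen and Min\'a\v{c}~\cite[\S 3]{admit}.

Our strategy is to use the fact that a square-zero operator on a vector space of
dimension at most one is zero. We write down a left ideal $M$ of $kG$ whose
Heller shifts are again left ideals. Its Tate cohomology therefore has dimension
at most one in each degree. The endomorphism of $M$ sending its generator to
$\sum_{g \in G} g$ is never stably trivial, and its square is zero exactly when
$|G| \ge 4$. The argument takes place over $G$ itself and needs no reduction to
subgroups, central elements, Tate duality or almost split sequences. The only
group theory it uses is the existence of an element of order $p$.

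The modules and maps involved have close precedents. For $C_4$, $C_5$ and
$C_2 \times C_2$ our map is the ghost of~\cite{BCCM}, and for $C_p$ with
$p \ge 5$ it is the composite of ghosts on a module of half length studied
in~\cite[\S 5.1]{ghosts}. In general $M$ is induced from a cyclic subgroup, and
Christensen and Wang~\cite[\S 4.5]{CW} use modules induced from cyclic normal
subgroups to obtain long non-trivial composites of ghosts. What appears to be
new is the square-zero argument, and the direct proof of
Theorem~\ref{thm:main} that it gives. This proof occupies
Section~\ref{sec:proof}. Section~\ref{sec:conditions} records two tests for the
GH which follow from it.

Modules are left modules throughout. We take for granted only the basic set-up
of the stable category, for which see~\cite{Carlson}: projective $kG$-modules
are injective; taking the kernel $\Omega M$ of a surjection from a projective
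onto $M$ defines a $k$-linear self-equivalence $\Omega$ of $\stmod(kG)$; and
there are natural isomorphisms
\[
 \Tate^i(G,M) \cong \uHom(\Omega^i k, M) \cong \uHom(k, \Omega^{-i} M).
\]

\section{Proof of the main theorem}\label{sec:proof}

Let $G$ be a non-trivial finite $p$-group. Choose $c \in G$ of order $p$ and a
set $T$ of representatives for the cosets $g\langle c\rangle$, and put
\[
 x = c-1, \qquad N = \sum_{g \in G} g .
\]
In characteristic $p$ we have $x^p = 0$ and $x^{p-1} = 1 + c + \dots + c^{p-1}$.
The elements $tx^r$, for $t \in T$ and $0 \le r < p$, form a basis of $kG$. From
this basis we see that right multiplication by $x^j$ gives an exact sequence
\begin{equation}\label{eq:ses}
 0 \longrightarrow kGx^{p-j} \longrightarrow kG \longrightarrow kGx^j
 \longrightarrow 0 \qquad (0<j<p).
\end{equation}

Now let $n = \lceil p/2 \rceil$ and $y = x^n$, so that $0<n<p$ and $y^2=0$. Our
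map is
\[
 \phi \colon M \longrightarrow M, \qquad M = kGy, \qquad
 \phi(ay) = aN \quad (a \in kG).
\]
It is well defined: if $ay=0$, then $a \in kGx^{p-n}$ by~\eqref{eq:ses}, and so
$aN=0$ because $xN=0$. Its values lie in $M$, since
\begin{equation}\label{eq:norm}
 N = \sum_{t \in T} t\,x^{p-1} = \sum_{t \in T} t\,x^{p-1-n}\,y .
\end{equation}

\begin{lemma}\label{lem:ghost}
Every endomorphism of $M$ whose square is zero is a ghost.
\end{lemma}

\begin{proof}
By~\eqref{eq:ses}, $\Omega$ interchanges $kGx^n$ and $kGx^{p-n}$. So for each
integer $i$, the module $\Omega^{-i}M$ is stably isomorphic to a left ideal $L$
of $kG$. Then $\Tate^i(G,M) \cong \uHom(k,L)$ is a quotient of
$L^G \subseteq (kG)^G = kN$, and has dimension at most one. A square-zero linear
operator on such a space is zero.
\end{proof}

\begin{lemma}\label{lem:nontrivial}
The map $\phi$ is not stably trivial.
\end{lemma}

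\begin{proof}
Suppose that $\phi$ factors through a projective. As projectives are injective,
$\phi$ extends to a map $\psi \colon kG \to M$. Writing $\psi(1) = ay$, we get
$N = \psi(y) = yay$. For any $u,v \in kG$, the identity of $G$ has the same
coefficient in $uv$ as in $vu$. Hence it has the same coefficient in $N = y(ay)$
as in $ay^2 = 0$. But its coefficient in $N$ is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $|G| \ge 4$. By~\eqref{eq:norm},
\[
 \phi^2(y) = \phi(N) = \sum_{t \in T} t\,x^{p-1-n} N .
\]
If $p \ge 5$, the exponent $p-1-n$ is positive, and the sum vanishes because
$xN=0$. If $p \le 3$, the exponent is zero and the sum is $(|G|/p)N$, which
vanishes because $p^2$ divides $|G|$. Thus $\phi^2=0$. By the two lemmas, $\phi$
is a stably non-trivial ghost, and the GH fails.

If instead $G$ is $C_2$ or $C_3$, then $kG = k[x]/(x^p)$ with $p \le 3$. By the
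Jordan form of the nilpotent operator $x$, a finite-dimensional module is a
direct sum of blocks of size $1$, $p-1$ or $p$. These blocks are $k$, the
augmentation ideal $\Omega k$, and $kG$. A ghost is stably trivial on summands
of the first two kinds by definition, and on those of the third kind because
they are projective. So it is stably trivial, and the GH holds.
\end{proof}

\section{Conditions equivalent to the generating hypothesis}
\label{sec:conditions}

Several reformulations of the GH are given in~\cite[\S 3]{BCCM}. The proof above
shows in addition that the GH can be tested on endomorphisms with
one-dimensional image, and indeed on $\phi$ alone.

\begin{thm}
Let $G$ be a non-trivial finite $p$-group, and define $\phi$ using any element
of order $p$. The following conditions are equivalent.
\begin{enumerate}
\item The GH holds for $kG$.
\item Every ghost from a principal left ideal of $kG$ to itself which has
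one-dimensional image is stably trivial.
\item $\phi^2 \neq 0$.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (2) is a special case of (1). The image of $\phi$ is $kN$, so if
$\phi^2=0$, then Lemmas~\ref{lem:ghost} and~\ref{lem:nontrivial} show that (2)
fails. Finally, we have seen that (3) forces $|G| \le 3$, and then (1) holds by
Theorem~\ref{thm:main}.
\end{proof}

\end{document}
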